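\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}

\begin{document}

\title{Bound states have regular Wigner trajectories only in harmonic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider any single bound state of a particle in a one-dimensional potential. We prove that, unless the potential is harmonic, the state's Wigner current $\bm J$ crosses between positive and negative areas of its Wigner distribution $W$, and the phase space velocity $\bm J/W$ is not locally integrable. Lee and Scully's effective force is not locally integrable either. In both schemes, trajectories from an open set of initial points end after a finite time. The singularities extend to infinity unless the wave function is a polynomial times a Gaussian. No genericity or weak-anharmonicity assumption is made.
\end{abstract}

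\maketitle

\section{Introduction and Motivation}

Lee and Scully~\cite{LS} proposed that, in an energy eigenstate, phase space points travel along the contours of Wigner's distribution~$W$~\cite{Wigner}, driven by an effective force. Their proposal has been questioned repeatedly~\cite{Sala,Daligault,Dittrich}. Kakofengitis, Oliva and Steuernagel~\cite{Comment} objected that Wigner's current~$\bm J$ does not follow these contours. They also argued that the velocity $\bm w=\bm J/W$ is singular where $W$ vanishes, so that it does not define trajectories either.

Their case for the singularities rests on a plot for one Morse eigenstate and on the expectation that zeros of $W$ and of its derivatives generally differ. A companion paper~\cite{Oliva} shows that singularities are needed to \emph{create} negative areas of $W$. A stationary state creates none, however, and the excited states of the harmonic oscillator show that negative areas can coexist with regular trajectories.

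Could some anharmonic potential, suitably shaped, give just one of its eigenstates regular trajectories?

Here we prove that this never happens, for either velocity field and for any level of excitation. We also determine all bound states whose singularities stay in a bounded part of phase space. Section~\ref{sec:current} puts both velocity fields into one form, Sec.~\ref{sec:result} states the result, and Secs.~\ref{sec:ovals}--\ref{sec:harmonic} prove it. Section~\ref{sec:earlier} compares it with earlier work.

\section{Wigner current and its stream function\label{sec:current}}

We set $\hbar$ and the mass to one. The potential $V$ is continuously differentiable on the real line, and at each end of the line
\begin{itemize}
\item either $V\to+\infty$, at most exponentially fast,
\item or $V$ has a finite limit and $V'$ is bounded.
\end{itemize}
This includes Morse, P\"oschl--Teller, soft Coulomb and all confining polynomial potentials. A \emph{bound state} is a real normalized solution of $\psi''=2(V-E)\psi$ with $E$ below both limits of~$V$.

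We use the standard description of its tails. Choose $r$ and $\kappa_0>0$ such that $2(V-E)\ge\kappa_0^2$ on $[r,\infty)$. Then $\psi$ has no zero there, and $\kappa=-\psi'/\psi$ obeys
\begin{equation}
\kappa\ge\kappa_0,\qquad \lim_{x\to\infty}\kappa=\sqrt{2[V(\infty)-E]}\le\infty .
\label{eq:tail}
\end{equation}
The left end is analogous. Hence $\psi$, $\psi'$, $\psi''$ and $V\psi$ are all $O(e^{-\delta|x|})$ for some $\delta>0$.

With $g(x,y)=\psi(x+y)\psi(x-y)$, Wigner's distribution and current are~\cite{Wigner,Integral}
\begin{align}
W&=\frac1\pi\int g\,e^{-2ipy}dy,\qquad J_x=pW,\label{eq:W}\\
J_p&=-\frac1\pi\int\frac{V(x+y)-V(x-y)}{2y}\,g\,e^{-2ipy}dy .\label{eq:J}
\end{align}
Any other divergence-free current with $J_x=pW$ differs from this one by a function of $x$ added to $J_p$. So $\bm J$ is the only such current without flux at $|p|\to\infty$.

Define
\begin{equation}
\chi(x,p)=-\frac1{4\pi}\int\frac{\partial_yg}{y}\,e^{-2ipy}dy .
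\label{eq:chi}
\end{equation}
Integration by parts and the identity $\partial_x\partial_yg=2[V(x+y)-V(x-y)]g$ give
\begin{equation}
\partial_p\chi=-pW,\qquad \partial_x\chi=J_p .
\label{eq:stream}
\end{equation}
The fieldlines of $\bm J$ therefore run along the contours of $\chi$.

Lee and Scully define their force $F$ by imposing the Liouvillian form $p\,\partial_xW+F\partial_pW=0$. Their velocity field and $\bm w$ thus both read
\begin{equation}
\dot x=p,\qquad \dot p=-p\,\frac{\partial_xf}{\partial_pf},
\label{eq:flow}
\end{equation}
with $f=W$ for Lee and Scully and $f=\chi$ for $\bm w$. From now on $f$ denotes either function. It has three properties.
\begin{enumerate}
\item[(P1)] $f$ is even in $p$ and tends to zero at infinity.
\item[(P2)] All $\partial_p^kf$, $k\ge0$, are continuously differentiable.
\item[(P3)] For each $x$, $f(x,\cdot)$ is real-analytic and not constant.
\end{enumerate}
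Indeed, the kernels $g$ and $\partial_yg/y$ are even in $y$ and $O(e^{-\delta(|x|+|y|)})$. For $|y|\le1$ this follows from $\partial_yg/y=\int_0^1(\partial_y^2g)(x,sy)\,ds$. Since $\psi\in C^3$, their $x$-derivatives are continuous, and they decay exponentially in $y$, locally uniformly in $x$. Together with the Riemann--Lebesgue lemma this gives (P1), (P2) and analyticity. Neither kernel vanishes identically in $y$, because the zeros of $\psi$ are isolated.

\section{Anharmonic contours turn back at non-zero momentum\label{sec:result}}

A particle with $\dot x=p$ can turn around only on the axis $p=0$. We call a point with $p\ne0$ a \emph{reversal} of $f$ if $\partial_pf(x,\cdot)$ changes sign there while $\partial_xf\neq0$. At a reversal the contour of $f$ turns back although $p\neq0$. By Eq.~(\ref{eq:stream}), a reversal of $\chi$ is an off-axis point where $W(x,\cdot)$ changes sign and $J_p\neq0$.

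\medskip\noindent\textbf{Theorem.} \emph{Let $\psi$ be any bound state of $V$, and let $f=W$ or $f=\chi$.}
\begin{enumerate}
\item[(a)] \emph{The reversals of $f$ form a bounded set if and only if $\psi$ is a polynomial times a Gaussian.}
\item[(b)] \emph{$f$ has no reversal if and only if $V$ is harmonic, that is, a quadratic polynomial.}
\end{enumerate}

For a polynomial times a Gaussian, $V=E+\psi''/2\psi$ is quadratic up to a rational function that vanishes at infinity. Every bound state of a Morse or quartic oscillator thus has reversals arbitrarily far out. The two exceptional classes are different: $V=x^2/2+3/(1+x^2)$ has the ground state $\psi\propto(1+x^2)e^{-x^2/2}$.

\medskip\noindent\textbf{Corollary.} \emph{If $V$ is not harmonic, the following hold for every bound state.}
\begin{enumerate}
\item[(i)] \emph{Neither $J_p/W$ nor Lee and Scully's force is locally integrable in phase space.}
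\item[(ii)] \emph{For either velocity field, the trajectories from an open set of initial points end after a finite time, with $|\dot p|\to\infty$.}
\item[(iii)] \emph{There are fieldlines of $\bm J$ that pass between the areas $W>0$ and $W<0$.}
\end{enumerate}

To deduce this, take a reversal $(x_0,p_0)$. For all $x$ close to $x_0$, the function $\partial_pf(x,\cdot)$ still changes sign close to $p_0$, where $\partial_xf\ne0$. So the force in Eq.~(\ref{eq:flow}) has a pole in $p$ for a whole interval of positions, and Fubini's theorem gives (i).

The contours near the reversal are curves $x=X(p)$ with $X'=-\partial_pf/\partial_xf$. The one through $(x_0,p_0)$ has a strict extremum at $p_0$. Hence $X'$ takes both signs on it and on all neighbouring contours. For $f=\chi$ we have $X'=pW/J_p$, which gives (iii).

By (P1) we may choose $p_0>0$ if the extremum is a maximum, and $p_0<0$ if it is a minimum. The motion then heads towards the extremum with $|\dot x|$ bounded below. An open set of trajectories reaches a zero of $X'$ in finite time, and there $\dot p=p/X'$ diverges. This gives (ii).

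\section{Without distant reversals, distant contours are ovals\label{sec:ovals}}

\subsection{Almost all contours are loops}

By (P3), every zero of $\partial_pf$ satisfies $\partial_p^kf=0\ne\partial_p^{k+1}f$ for some $k\geq1$. By (P2) and the implicit function theorem, these zeros lie on countably many $C^1$ graphs over intervals of the $x$-axis. The one-dimensional Sard theorem, applied on each graph, shows that the critical values of $f$ have measure zero.

We call a value \emph{good} if it is neither critical nor zero. By (P3), $f$ takes good values on every vertical segment. By (P1), the level set of a good value consists of finitely many disjoint simple closed $C^1$ curves, which we call \emph{loops}.

Suppose that $x$ has a local extremum along a loop at $(x_0,p_0)$, with $p_0\neq0$. The tangent is vertical, so $\partial_xf\ne0$. The loop stays locally on one side of the line $x=x_0$, so $f(x_0,\cdot)$ has a local extremum at $p_0$. By (P3) the point is a reversal. Consequently, \emph{$x$ is strictly monotone on every open arc of a loop that avoids the axis and the reversals}.

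This already gives a sharper form of (ii) for ground states. There $\psi>0$, so $W(x,0)>0$ for all $x$. An arc of a $\chi$-loop in the area $W<0$ then stays away from the axis. It is traversed with $|\dot x|$ bounded below, and it must end at $W=0$, where $J_p\ne0$. Almost every point has a good value, because $\partial_p\chi\ne0$ almost everywhere. Hence \emph{in a ground state, almost every $\bm w$-trajectory that starts in the negative area ends after a finite time}.

\subsection{One loop encloses all reversals}

From here until the end of Sec.~\ref{sec:hudson} we assume that the reversals of $f$ are bounded. Let $K=[-R,R]^2$ be any square that contains them all. By an \emph{oval} we mean a loop of the form $|p|=h(x)$, $a\le x\le b$, where $h$ vanishes exactly at $a$ and $b$.

We show that some oval encloses $K$. Let $U$ be the half-plane $p>0$ with $K$ removed. By monotonicity, each connected piece of a loop in $U$ is a graph over a bounded open interval, its \emph{base}, and both its ends lie on the boundary of $U$. Two such graphs coincide or are disjoint. Every $x_0\in[-R,R]$ lies in some base.

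Over $[-R,R]$ a graph runs at heights above $R$, and it can end only at height $R$. If two graphs pass over the same $x_0\in[-R,R]$, the upper one therefore cannot end over $[-R,R]$ while the lower one continues. So the intersections of the bases with $[-R,R]$ are pairwise nested or disjoint.

Finitely many of these relatively open sets cover $[-R,R]$. The maximal ones among them are disjoint, so by connectedness there is only one. Its graph passes over all of $K$ and ends on the axis. Together with its mirror image it forms an oval $\Gamma$ around $K$.

A loop outside $\Gamma$ cannot meet $K$, so its graphs end on the axis as well. Thus \emph{every loop outside $\Gamma$ is an oval}.

\subsection{The axis controls the vertical variation}

Fix $x$ to the right of $\Gamma$, and let $c$ be a good value. The solutions $p>0$ of $f(x,p)=c$ lie on distinct ovals. These have distinct right ends $b>x$, with $f(b,0)=c$. So $f$ takes the value $c$ at least as often on the axis beyond $x$ as on the vertical ray above $x$.

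For a $C^1$ function of one variable, the number of solutions integrated over $c$ equals the total variation (Banach's indicatrix formula). Hence
\begin{equation}
\int_0^\infty|\partial_pf(x,p)|\,dp\le\int_x^\infty|\partial_xf(s,0)|\,ds .
\label{eq:TV}
\end{equation}

\section{The tails of the wave function fix the signs on the axis\label{sec:tails}}

We now show that bounded reversals imply
\begin{equation}
W(x,0)>0\quad\text{and}\quad x\,\partial_xW(x,0)<0
\label{eq:signs}
\end{equation}
for all large $|x|$. By reflection it suffices to treat $x\to+\infty$. We take $\psi>0$ on $[r,\infty)$, write $C$ for constants independent of $x$, and put
\begin{equation}
A=\int_0^{x-r}g(x,y)\,dy,\qquad \epsilon=\psi(2x-r).
\end{equation}

For $0\le y\le x-r$ both factors of $g$ lie in the tail, so Eq.~(\ref{eq:tail}) gives
\begin{equation}
g>0,\qquad \partial_xg\le-2\kappa_0\,g .
\label{eq:middle}
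\end{equation}
For the remaining $y$ we use
\begin{equation}
\int_{x-r}^\infty\big[\psi(x+y)+|\psi'(x+y)|\big]dy\le C\epsilon .
\label{eq:edge}
\end{equation}
Since $\psi$ and $\psi'$ are bounded, it follows that
\begin{align}
\tfrac\pi2W(x,0)&\ge A-C\epsilon,\nonumber\\
\tfrac\pi2\partial_xW(x,0)&\le-2\kappa_0A+C\epsilon .
\end{align}
So (\ref{eq:signs}) holds once we know that $A/\epsilon\to\infty$. There are three cases.

\emph{Case 1: $V(\infty)=\infty$.} Let $\kappa_*$ be the infimum of $\kappa$ beyond $2x-r-1$. Then $\kappa_*\to\infty$, and
\begin{equation}
\frac A\epsilon=\int_r^x\psi(s)\frac{\psi(2x-s)}{\psi(2x-r)}ds
\ge\int_r^{r+1}\psi(s)e^{\kappa_*(s-r)}ds
\end{equation}
diverges.

\emph{Case 2: $V(\infty)<\infty$ and $f=W$.} Fourier inversion of Eq.~(\ref{eq:W}) gives $|y\,g(x,y)|\le\int_0^\infty|\partial_pW|\,dp$. We choose $y=x-r$ and apply Eq.~(\ref{eq:TV}):
\begin{equation}
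(x-r)\psi(r)\,\epsilon\le\frac2\pi\int_0^\infty dy\int_x^\infty|\partial_xg(s,y)|\,ds .
\end{equation}
For $y\le x-r$ the inner integral equals $g(x,y)$, by Eq.~(\ref{eq:middle}). For $y>x-r$ it is at most $\psi(x+y)(\|\psi\|_\infty+\|\psi'\|_1)$. By Eq.~(\ref{eq:edge}) the right-hand side is at most $2A/\pi+C\epsilon$. Hence $A/\epsilon\to\infty$.

\emph{Case 3: $V(\infty)<\infty$ and $f=\chi$.} Fix $r_0<r$ with $|\psi(r_0)|\le\psi(r)/2$. Then $g(x,x-r)=\psi(r)\epsilon$, whereas $|g(x,x-r_0)|\le\psi(r)\epsilon/2$. So $\epsilon\le C\sup_y|\partial_yg|$. Fourier inversion gives $|\partial_yg|\le4\int_0^\infty p|W|\,dp$. With Eqs.~(\ref{eq:J}), (\ref{eq:stream}) and (\ref{eq:TV}) we obtain
\begin{equation}
\epsilon\le C\int_0^\infty\!dy\int_x^\infty\!ds\,\frac{|V(s+y)-V(s-y)|}{y}\,|g(s,y)| .
\end{equation}

For $y\le x-r$ the quotient is at most $C/(1+y)$, since $V$ and $V'$ are bounded on $[r,\infty)$. Also $\int_x^\infty g(s,y)\,ds\le g(x,y)/(2\kappa_0)$ by Eq.~(\ref{eq:middle}). For $y>x-r$ the whole integrand is at most $C\psi(s+y)/(x-r)$, since $\psi$ and $V\psi$ are bounded. Therefore
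\begin{equation}
\epsilon\le C\int_0^{x-r}\frac{g(x,y)}{1+y}\,dy+\frac{C\epsilon}{x-r}.
\label{eq:case3}
\end{equation}

Because $\kappa$ has a finite limit, $g(x,y)/g(x,0)\to1$ uniformly for bounded $y$. Splitting the integral at any fixed $Y>0$ yields
\begin{equation}
\limsup_{x\to\infty}\frac1A\int_0^{x-r}\frac{g\,dy}{1+y}\le\frac{\ln(1+Y)}Y+\frac1{1+Y}.
\end{equation}
We let $Y\to\infty$. Then Eq.~(\ref{eq:case3}) gives $\epsilon/A\to0$, which completes the proof of (\ref{eq:signs}).

\section{Bounded reversals require a polynomial times a Gaussian\label{sec:hudson}}

We enlarge $R$ so that (\ref{eq:signs}) holds for $|x|\ge R$, and take an oval $\Gamma$ around the enlarged square.

Suppose that $\partial_pf>0$ at a point outside $\Gamma$ with $p>0$. After a small vertical shift the point has a good value, so it lies on an oval. On that oval $\bm\nabla f$ never vanishes, and hence points outward everywhere. The ends of the oval lie outside $\Gamma$, so $b>R$ or $a<-R$. By reflection we may assume $b>R$.

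If $f=W$, the outward gradient means $\partial_xW(b,0)>0$. If $f=\chi$, it means $-pW\ge0$ on the upper half of the oval, and so $W(b,0)\le0$. Both conclusions contradict (\ref{eq:signs}).

Thus $\partial_pf\le0$ outside $\Gamma$ for $p>0$. For $f=\chi$ this says that $W\geq0$ there. For $f=W$ it says that $W$ decreases to zero along each upward ray outside $\Gamma$. In both cases \emph{$W\ge0$ outside a disc}, of radius $\rho$, say.

We now follow Hudson's method~\cite{Hudson}, as extended in Ref.~\cite{Abreu}. For a unit vector $\bm n$ and $\lambda>0$, Husimi's function at the point $\lambda\bm n$ is a positive multiple of
\begin{equation}
\int W(\bm z)\,e^{-|\bm z|^2}e^{2\lambda\bm n\cdot\bm z}\,d^2z .
\end{equation}
The disc contributes at least $-Ce^{2\lambda\rho}$. The half-plane $\bm n\cdot\bm z\ge\rho+1$ contributes at least $e^{2\lambda(\rho+1)}$ times the integral of $We^{-|\bm z|^2}$ over it. By (P3) that integral is positive. It is continuous in $\bm n$, so it has a positive minimum. The rest of the plane contributes a non-negative amount. Hence Husimi's function has no zeros for large $\lambda$.

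Up to a Gaussian factor, Husimi's function is the squared modulus of the Bargmann transform of $\psi$, which is entire and of order at most two. This transform has only finitely many zeros. By Hadamard's theorem it is a polynomial times the exponential of a quadratic, so $\psi$ is a polynomial times a Gaussian. This proves the `only if' part of (a).

\section{Only the harmonic oscillator is free of reversals\label{sec:harmonic}}

\subsection{Polynomial form of $W$ and $\chi$}

Let $\psi$ be a polynomial times a Gaussian. Since $\psi$ is real, both factors can be taken real. A shift of $x$ and a dilation $(x,p)\to(\lambda x,p/\lambda)$ preserve reversals. So we may assume that
\begin{equation}
\psi=\sum_{j=k}^Nc_jh_j,\qquad c_kc_N\ne0,\qquad m=N-k,
\end{equation}
with real $c_j$ and Hermite functions $h_j\propto H_j(x)e^{-x^2/2}$.

Put $u=x^2+p^2$. The Wigner transform of $|h_{j+l}\rangle\langle h_j|$ is a non-zero real multiple of $(x-ip)^lL_j^{(l)}(2u)e^{-u}$~\cite{Groenewold,Abreu}. The real part of $(x-ip)^l$ is a polynomial in $x$ and $u$, of degree $l$ in $x$ and with constant leading coefficient. Therefore $W=P(x,u)e^{-u}$, where the polynomial $P$ has degree $m$ in $x$.

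The coefficient of $x^m$ in $P$ is a non-zero multiple of $L_k^{(m)}(2u)$. Equivalently, it is a non-zero multiple of the $m$th derivative $\ell^{(m)}(u)$ of
\begin{equation}
\ell(u)=(-1)^NL_N(2u).
\end{equation}
Integrating Eq.~(\ref{eq:stream}) gives
\begin{equation}
\chi=\frac{e^{-u}}2\int_0^\infty P(x,u+s)\,e^{-s}ds .
\label{eq:chipoly}
\end{equation}
In both cases, then, $f=Q(x,u)e^{-u}$ with a polynomial $Q$ of degree $m$ in $x$. With $D=\partial_uQ-Q$ we have
\begin{equation}
\partial_pf=2pD\,e^{-u},\qquad\partial_xf=(\partial_xQ+2xD)\,e^{-u}.
\label{eq:grad}
\end{equation}

Give $x$ weight one and $u$ weight two. The term of highest weight in $P$ is a positive multiple of $u^N$, and the same holds for $Q$ and $-D$. So $D<0$ far out in phase space, where there are consequently no reversals. This completes (a).

If $V$ is harmonic, then $m=0$. In this case $\partial_xQ=0$, and Eq.~(\ref{eq:grad}) excludes reversals.

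Conversely, let $f$ have no reversal. By (a), $\psi$ has the above form. If $m=0$, then $\psi=\pm h_N$ and $V$ is harmonic. It remains to exclude $m\ge1$, which we assume from now on.

\subsection{The outermost sign change lies on a circle}

The set $S=\{(x,u):u>x^2,\ D>0\}$ is open and bounded. It is not empty, because $W$ is negative somewhere, by Hudson's theorem~\cite{Hudson}, and tends to zero at infinity.

For $x$ in the projection of $S$, let $\tau(x)$ be the supremum of all $u$ with $(x,u)\in S$. Apart from finitely many points, the projection splits into finitely many intervals on each of which $\tau$ is an analytic algebraic function.

On such a branch $\partial_pf$ changes sign. As there are no reversals, $\bm\nabla f=0$ there, and $f$ equals a constant $c$ along the branch. Above the branch $f$ decreases to zero and is not constant, so $c>0$. Hence
\begin{equation}
Q(x,\tau(x))=c\,e^{\tau(x)} .
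\end{equation}
The left-hand side is algebraic, whereas the exponential of a non-constant algebraic function is transcendental. So $\tau$ is constant on each branch.

Let $u_1$ be the largest of these constants. Then $D\le0$ throughout the part $u\ge u_1$ of phase space. By Eq.~(\ref{eq:grad}), $D$ and $\partial_xQ$ vanish at $u=u_1$ for an interval of $x$, and hence for all $x$. Since $m\ge1$, the coefficient $Q_m(u)$ of $x^m$ in $Q$ obeys
\begin{equation}
Q_m(u_1)=Q_m'(u_1)=0 .
\label{eq:double}
\end{equation}

For $f=W$ we have $Q_m\propto L_k^{(m)}(2u)$. Laguerre polynomials have only simple zeros, so this is a contradiction.

\subsection{The circle is too large to be a fieldline}

For $f=\chi$, Eqs.~(\ref{eq:chipoly}) and (\ref{eq:double}) give $q(u_1)=0$, where
\begin{equation}
q(u)=\int_0^\infty\ell^{(m)}(u+s)\,e^{-s}ds .
\end{equation}
We show that in fact $q(u_1)>0$.

Here $D=-P/2$, so $W\ge0$ for $u\ge u_1$, and $W>0$ far out. The integral of $W$ along any line $x\cos\theta+p\sin\theta=\xi$ with $\xi\ge\sqrt{u_1}$ is therefore positive. This integral is the quadrature distribution $|F_\xi(e^{-i\theta})|^2$, where
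\begin{equation}
F_\xi(\omega)=\sum_{j=k}^Nc_jh_j(\xi)\,\omega^j .
\end{equation}
So $F_\xi$ has no zero on the unit circle, and its number of zeros in the unit disc is the same for all $\xi\ge\sqrt{u_1}$. For large $\xi$ the term $j=N$ dominates, so by Rouch\'e's theorem this number is $N$. Thus $F_\xi$ always has degree $N$, which means
\begin{equation}
H_N(\xi)\ne0\quad\text{for all }\xi\ge\sqrt{u_1}.
\end{equation}

Define the polynomial $G$ of degree $N$ by $G(x^2)=H_N(x)^2$. Its leading coefficient is positive, and all its zeros are real and smaller than $u_1$. By Rolle's theorem, $G^{(m)}>0$ on $[u_1,\infty)$.

The Wigner distribution of $h_N$ is $\ell(u)e^{-u}/\pi$, and its position marginal is $h_N^2$. This gives the polynomial identity
\begin{equation}
\int\ell(u+p^2)\,e^{-p^2}dp=\gamma\,G(u),\qquad\gamma>0 .
\end{equation}
We differentiate it $m$ times and average once more with the same Gaussian weight. In polar coordinates the resulting double integral equals $\pi q(u)$, so
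\begin{equation}
q(u)=\frac\gamma\pi\int G^{(m)}(u+p^2)\,e^{-p^2}dp .
\end{equation}
Hence $q(u_1)>0$. This contradiction proves (b).

\section{Relation to earlier work\label{sec:earlier}}

Singular forces were encountered in examples by Sala \emph{et al.}~\cite{Sala} and by Trahan and Wyatt~\cite{Trahan}. Kakofengitis and Steuernagel~\cite{NonLiouv,Weak} described the generic separation of the zero lines of $J_p$ and $W$, and studied it for weak anharmonicity. The Corollary establishes the behaviour plotted in Ref.~\cite{Comment} for every bound state of every anharmonic potential in our class. It also shows that Lee and Scully's scheme is singular on its own terms, whichever decomposition of the continuity equation one prefers.

Reference~\cite{Integral} shows that a divergence-free $\bm w$ forces the classical form $J_p=-W\partial_xV$. Our theorem places no condition on the divergence, so it also rules out regular compressible flows. Limkumnerd and Phanthaphanitkul~\cite{Limkumnerd} exclude a description by positive diffusions for generic non-quadratic potentials. Their statement concerns the evolution operator, whereas ours concerns each individual state.

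Abreu \emph{et al.}~\cite{Abreu} characterized polynomials times Gaussians by a bounded zero set of $W$. Section~\ref{sec:hudson} adapts their route to a distribution that is only known to be non-negative far out. Zeros of rotated wave functions, which enter our last step, were studied as a sign of non-Gaussianity in Ref.~\cite{Cerf}.

An example from Ref.~\cite{Abreu} shows why that last step has to use the outermost zero line. For $\psi=\frac12h_2+\frac{\sqrt3}2h_4$, $W$ vanishes on the circle $u=1$. Here $q\propto(u-1)^2$, so the function $\chi$ of Eq.~(\ref{eq:chipoly}) is constant on this circle. An entire zero line of a non-Hermite wave function can thus be free of flux.

\section{Conclusion}

A single bound state suffices to recognize the harmonic oscillator. If either $\bm J/W$ or Lee and Scully's force is locally integrable for one bound state, the potential is quadratic. Otherwise the contours of $W$ and the fieldlines of $\bm J$ both turn back at non-zero momentum, where no particle can follow them. The proof is restricted to one degree of freedom and to the potentials of Sec.~\ref{sec:current}. It does not cover mixed stationary states or scattering states.

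\end{document}
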